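\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\sh}{\mathbf{sh}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tP}{\mathtt{P}}
\newcommand{\tQ}{\mathtt{Q}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Cuspidal extensions of Kostant positive permutations]
{Every Kostant positive permutation\\ extends to a Kostant cuspidal one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a sufficient condition for a permutation to be Kostant negative
which involves only the Robinson--Schensted shapes of its consecutive
patterns. We deduce that the Kostant positive permutations are exactly
the proper consecutive patterns of the Kostant cuspidal ones. For left
cells of $S_n$, a cuspidal extension exists with $O(\sqrt n)$ new letters,
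and this order is optimal. The numbers of cuspidal and of positive
involutions in $S_n$ agree up to a factor $e^{O(\sqrt n\log n)}$. In
particular, for large $n$, there are more than $(9/4)^n$ cuspidal
involutions. The previous lower bound, due to Creedon and Mazorchuk,
was linear in $n$.
\end{abstract}

\maketitle

\section{Introduction and description of results}\label{s1}

For $w\in S_n$, let $L_w$ be the simple $\mathfrak{sl}_n$-module of highest
weight $w\cdot 0$. The permutation $w$ is {\em Kostant positive} if every
adjointly finite linear endomorphism of $L_w$ comes from the enveloping
algebra, and {\em Kostant negative} otherwise. To decide which is the case
is Kostant's problem for $L_w$, see \cite{Jo}. By \cite{MS}, the answer
depends only on the left cell of $w$, that is, on its recording tableau.
It has been determined for $n\leq 7$ in \cite{KaM,KMM,CM2}, for shapes
with two rows in \cite{MMM} and for the shapes $(n-2,1,1)$ and $(n-3,2,1)$
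in \cite{CM4}. All these results should be read together with \cite{KoM}.

Extending \cite{CM1}, Creedon and Mazorchuk proved in \cite[Theorem~A]{CM3}
that a permutation with a negative consecutive pattern is itself negative.
They called a negative permutation {\em Kostant cuspidal} if all its proper
consecutive patterns are positive. In \cite[Theorem~B]{CM3} they found four
families of cuspidal involutions, each by a separate argument, and
concluded that $S_n$ has at least $n-4$ cuspidal elements, for $n\geq 6$.

In this paper we show that cuspidal permutations are about as numerous, and
as complicated, as positive ones. Write $\sh(w)$ for the Robinson--Schensted
shape of $w$, and $w[i,j]$ for the pattern of $w(i)w(i+1)\dots w(j)$. Our
main tool is the following criterion, see Theorem~\ref{thm-domino}.

{\bf Theorem A.} {\em Let $w\in S_n$, with $n\geq 2$. Assume that $\sh(w)$
is obtained from $\sh(w[2,n-1])$ by extending one row from length $s\geq 0$
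to length $s+2$. Assume also that $\sh(w)$ has at least two rows of length
$s+2$, or that $s>0$ and $\sh(w)$ has at least two rows of length $s$.
Then every permutation which consecutively contains $w$ is Kostant negative.}

Here nothing is assumed about the inner pattern apart from its shape.
Theorem~A gives the negativity of all four families in \cite{CM3}, and it
detects all negative involutions with $n\leq 7$ except two.

Let $w\in S_n$, with $n\geq 1$, and let $s$ be the length of a longest
increasing subsequence of $w$. Put $N=n+2s+2$ and define $\widehat w\in S_N$,
in one-line notation, as
\begin{displaymath}
1,\ \ N-s,\dots,N-1,\ \ w(1)+s+1,\dots,w(n)+s+1,\ \ 2,\dots,s+1,\ \ N.
\end{displaymath}

{\bf Theorem B.} {\em The following conditions are equivalent:
\begin{enumerate}[$($a$)$]
\item $w$ is Kostant positive;
\item $\widehat w$ is Kostant cuspidal;
\item $w$ is a proper consecutive pattern of a Kostant cuspidal permutation.
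\end{enumerate}}

Positivity, cuspidality and patterns all make sense for standard Young
tableaux. At this level one can extend more economically. Let $\mathbf e(n)$
be the least $e$ such that every positive tableau of size $n$ is a pattern
of a cuspidal tableau of size at most $n+e$.

{\bf Theorem C.} {\em We have
$\sqrt{n/2}-\frac32\leq \mathbf e(n)\leq \sqrt{8n+9}+2$.}

Let $\mathbf p_n$ and $\mathbf c_n$ be the numbers of positive and of
cuspidal involutions in $S_n$. Let $\mathbf P_n$ and $\mathbf C_n$ be the
corresponding numbers of permutations.

{\bf Theorem D.} {\em
\begin{enumerate}[$($a$)$]
\item For $n\geq 9$, we have
$\mathbf p_{n-\lceil 3\sqrt n\rceil}\leq \mathbf c_n\leq
2\sqrt n\,\mathbf p_{n-1}$. Consequently,
\begin{displaymath}
\mathbf c_n\geq 2^{\,n-\lceil 3\sqrt n\rceil-1}\qquad\text{and}\qquad
\log\mathbf c_n=\log\mathbf p_n+O(\sqrt n\log n).
\end{displaymath}
\item The sequences $\mathbf c_n^{1/n}$ and $\mathbf p_n^{1/n}$ have a common
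limit $\gamma\in(9/4,\infty]$.
\item We have $\log\mathbf C_n=\log\mathbf P_n+O(\sqrt n\log n)$ and
$\mathbf C_n\geq (n!)^{1/2-o(1)}$.
\end{enumerate}}

We do not classify the cuspidal permutations and we do not determine
$\gamma$. The constant $9/4$ uses the computer-assisted enumeration for
$n\leq 7$ in \cite{CM2}. Nothing else in Theorems~A--D depends on computer
calculations.

As in \cite{KMM,MMM,CM3}, we prove negativity by showing that the value at
$L_w$ cannot determine an indecomposable projective functor. This idea
originates in K{\aa}hrstr{\"o}m's conjecture \cite[Conjecture~1.2]{KMM}.
What is new is the source of the functors: they come from two paths in the
crystal of $L_w$ which end at the same point on an edge of the weight
polytope. For positivity we use K{\aa}hrstr{\"o}m's induction theorem
\cite{Ka}, which plays a similar role in \cite{CM3}.

\section{Preliminaries}\label{s2}

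\subsection{Symmetric group}\label{s2.1}

We refer to \cite[Chapter~7, Appendix~1]{St} for the facts in this
subsection. Denote by $\tP_w$ and $\tQ_w$ the insertion and the recording
tableau of $w\in S_n$, and by $\sh'(w)$ the partition conjugate to $\sh(w)$.
By Greene's theorem, the sum of the first $k$ parts of $\sh(w)$ (resp.\
$\sh'(w)$) is the maximal size of a union of $k$ increasing (resp.\
decreasing) subsequences of $w$. Inversion and conjugation by the longest
element $w_0$ preserve shapes.

The recording tableau of $w[i,j]$ depends only on $T=\tQ_w$. We denote it by
$T[i,j]$ and call it a {\em pattern} of $T$. It is empty if $i=j+1$. The
tableau $T$ is determined by the shapes of the $T[1,j]$. A {\em domino} is a
pair of boxes with a common side. Fomin's local rule for jeu de taquin says
the following, for $n\geq 2$:
\begin{itemize}
\item[(F)] Both $\sh(w[1,n-1])$ and $\sh(w[2,n])$ contain $\sh(w[2,n-1])$ and
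are contained in $\sh(w)$. They are equal if and only if
$\sh(w)/\sh(w[2,n-1])$ is a domino.
\end{itemize}

The {\em skew sum} of $x\in S_a$ and $y\in S_b$ is
\begin{displaymath}
x\ominus y=\big(x(1)+b,\dots,x(a)+b,\ y(1),\dots,y(b)\big)\in S_{a+b}.
\end{displaymath}
By Greene's theorem, $\sh(x\ominus y)=\sh(x)\sqcup\sh(y)$, where $\sqcup$
denotes the union of multisets of parts. Each consecutive pattern of
$x\ominus y$ is the skew sum of the corresponding patterns of $x$ and $y$.
Therefore $\tQ_x\ominus\tQ_y:=\tQ_{x\ominus y}$ is a well-defined associative
operation on standard tableaux. We write $R_s$ for the standard tableau with
one row of length $s$, and $D_s=R_1\ominus\dots\ominus R_1$ for its transpose.

Let $\ep_1,\dots,\ep_n$ be the standard basis of $\mathbb Z^n$ and put
$\alpha_i=\ep_i-\ep_{i+1}$. We write $\omega\leq\omega'$ if $\omega'-\omega$
is a non-negative combination of the $\alpha_i$. On partitions, padded by
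zeros, this is the dominance order. We put $s_i=(i,i+1)$.

\subsection{Kazhdan--Lusztig cells}\label{s2.2}

We normalize the left preorder $\leq_L$ of \cite{KL} so that the identity is
minimal. We have $y\sim_L w$ if and only if $\tQ_y=\tQ_w$. If $y\leq_L w$,
then $\sh'(y)\leq\sh'(w)$, with equality only when $y\sim_L w$, see
\cite{Ge2}. Further, $y\leq_L w$ implies $y[i,j]\leq_L w[i,j]$, see the proof
of \cite[Theorem~1]{Ge1}. Thus
\begin{equation}\label{eq-dom}
y\leq_L w\quad\Longrightarrow\quad
\sh'(y[i,j])\leq\sh'(w[i,j])\quad\text{for all }i\leq j.
\end{equation}

\subsection{Category $\cO$}\label{s2.3}

It is convenient to use $\mathfrak{gl}_n$, which changes neither the principal
block $\cO_0$ nor Kostant's problem. For a word $u\in\{1,\dots,n\}^n$, let
$L(u)$ be the simple module with highest weight $(1-u_1,\dots,n-u_n)$. Let
$\Delta(u)$ and $P(u)$ be its Verma cover and its projective cover. The
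{\em weight} of $u$ is $\ep_{u_1}+\dots+\ep_{u_n}$. The words of a given weight
$\omega$ index the simple modules of one block $\cO(\omega)$. We have
$\cO(1,\dots,1)=\cO_0$ and $L_w=L(w^{-1}(1),\dots,w^{-1}(n))$. Put
$\Delta_e=\Delta(1,\dots,n)$.

By \cite{BG}, the map $Z\mapsto Z\Delta_e$ is a bijection between the
isomorphism classes of indecomposable projective functors
$Z:\cO_0\to\cO(\omega)$ and those of indecomposable projective modules in
$\cO(\omega)$. Let $\theta_x$ be the endofunctor of $\cO_0$ which corresponds
to the projective cover of $L_x$. Then $\theta_xL_y\neq0$ if and only if
$x^{-1}\leq_L y$, see \cite[Formula~(1)]{KiM}.

Suppose that $Z\Delta_e\cong P(v)$. Replace the letters of $v$ by
$1,2,\dots,n$, going first through the letters $1$ from right to left, then
through the letters $2$ from right to left, and so on. Define $x_Z\in S_n$ to
be the inverse of the resulting permutation. Then $x_Z$ is a concatenation of
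decreasing sequences of lengths $\omega_1,\omega_2,\dots,\omega_n$.
Translation out of the wall, from $\cO(\omega)$ to $\cO_0$, is faithful and
sends $P(v)$ to the projective cover of $L_{x_Z}$, see \cite[Chapter~7]{Hu}.
Its composition with $Z$ is therefore $\theta_{x_Z}$, and so
\begin{equation}\label{eq-nonzero}
ZL_y\neq0\quad\Longleftrightarrow\quad x_Z^{-1}\leq_L y.
\end{equation}

\subsection{Crystals}\label{s2.4}

For $1\leq i<n$, tensoring with the natural module and its dual gives
projective functors $E_i:\cO(\omega)\to\cO(\omega+\alpha_i)$ and
$F_i:\cO(\omega)\to\cO(\omega-\alpha_i)$. The module $E_i\Delta(u)$ has a Verma
flag indexed by the words obtained from $u$ by changing one letter $i+1$ to $i$.
For $F_i\Delta(u)$, one changes one letter $i$ to $i+1$. A composition of these
functors will be called a {\em monomial}. It is {\em supported on} an interval
$K$ if it involves only indices $i$ with $i,i+1\in K$.

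Read $u$ from right to left, regard each $i+1$ as an opening bracket and each
$i$ as a closing bracket, and match the brackets. The unmatched letters, in the
order of reading, form a word $i^b(i+1)^a$. The operator $\tilde e_i$ turns it
into $i^{b+1}(i+1)^{a-1}$, if $a>0$. The operator $\tilde f_i$ turns it into
$i^{b-1}(i+1)^{a+1}$, if $b>0$. We set $\tilde e_i^{\max}u=\tilde e_i^au$ and
$\tilde f_i^{\max}u=\tilde f_i^bu$. We need the following facts, see
\cite[Lemma~5.13, Proposition~5.20, Section~7.4]{CR} and
\cite[Chapter~4]{BK}:
\begin{itemize}
\item[(C1)] The modules $E_i^aL(u)$ and $F_i^bL(u)$ are non-zero direct sums of
copies of $L(\tilde e_i^{\max}u)$ and $L(\tilde f_i^{\max}u)$, respectively.
\item[(C2)] If $b\geq2$, then $F_iL(u)$ is indecomposable and not simple.
\end{itemize}

A {\em path} is a sequence of applications of the operators $\tilde e_i^{\max}$
and $\tilde f_i^{\max}$. By (C1), a path from $u$ to $u'$ defines a monomial $X$
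such that $XL(u)$ is a non-zero direct sum of copies of $L(u')$.

Taking the insertion tableau of the reversed word identifies each connected
component of this crystal with the crystal $B(\lambda)$ of semistandard tableaux
of some shape $\lambda$ with entries in $\{1,\dots,n\}$, see \cite{BS}. On
tableaux, the same bracket rule applies, the rows being read from left to right
starting with the bottom one. The module $L_w$ corresponds to the transpose of
$\tQ_w$, so that $\lambda=\sh'(w)$. From any element of $B(\lambda)$ there is a
path to the element of highest weight $\lambda$.

\subsection{Kostant's problem}\label{s2.5}

A standard tableau $\tQ_w$ is called positive, negative or cuspidal if $w$ is.
This is well defined by \cite{MS} and \cite[Proposition~8]{CM3}. The tableaux
$R_s$ are positive, as they correspond to trivial modules. We use two known
theorems:
\begin{itemize}
\item[(K1)] Every pattern of a positive tableau is positive,
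see \cite[Theorem~A]{CM3}.
\item[(K2)] A skew sum of positive tableaux is positive.
\end{itemize}
For (K2), recall from \cite[Theorem~1.1]{Ka} that an element $x$ of a parabolic
subgroup $W_I$ is positive for the corresponding semi-simple subalgebra if and
only if $xw_0^Iw_0$ is positive. If $W_I=S_a\times S_b$ and $x=(x_1,x_2)$, then
$xw_0^Iw_0=x_2\ominus x_1$.

The next lemma is the version of \cite[Proposition~8.14]{KMM} with an arbitrary
target block.

\begin{lemma}\label{lem-full}
Let $w$ be positive and let $Z,Z':\cO_0\to\cO(\omega)$ be indecomposable
projective functors. Then $ZL_w$ is zero or indecomposable. If
$ZL_w\cong Z'L_w\neq0$, then $Z\cong Z'$.
\end{lemma}

\begin{proof}
By \cite[Proposition~3]{CM3}, for a projective endofunctor $\theta$ of $\cO_0$,
each homomorphism $\theta L_w\to L_w$ comes from a natural transformation. By
adjunction, the same is true for each homomorphism $ZL_w\to Z'L_w$. In
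particular, $\mathrm{End}(ZL_w)$ is a quotient of the finite dimensional local
algebra $\mathrm{End}(Z)$. This gives the first claim.

For the second one, lift a pair of mutually inverse isomorphisms to $f:Z\to Z'$
and $g:Z'\to Z$. Then $gf$ is not nilpotent and hence is invertible. Thus $Z$ is
a summand of $Z'$.
\end{proof}

\section{A criterion for Kostant negativity}\label{s3}

\subsection{Main result}\label{s3.1}

In view of (K1), Theorem~A is the following statement, written in terms of
conjugate partitions and with $r=s+2$.

\begin{theorem}\label{thm-domino}
Let $w\in S_n$ and $\lambda=\sh'(w)$. Assume that, for some $r\geq2$,
\begin{displaymath}
\lambda_{r-1}=\lambda_r\qquad\text{and}\qquad
\sh'(w[2,n-1])=\lambda-\ep_{r-1}-\ep_r.
\end{displaymath}
If $\lambda_t-\lambda_{t+1}\geq2$ for some positive $t\in\{r-2,r\}$, then $w$ is
Kostant negative.
\end{theorem}

\subsection{Functors and shapes}\label{s3.2}

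\begin{lemma}\label{lem-weight}
Let $X:\cO_0\to\cO(\omega)$ be a monomial supported on $[i,j]$. If $XL_y\neq0$,
then $\nu\leq\sh'(y[i,j])$ for each rearrangement $\nu$ of
$(\omega_i,\dots,\omega_j)$.
\end{lemma}

\begin{proof}
Choose an indecomposable summand $Z$ of $X$ with $ZL_y\neq0$ and write
$Z\Delta_e\cong P(v)$. Then $\Delta(v)$ occurs in a Verma flag of $X\Delta_e$.
Hence $v_p=p$ for $p\notin[i,j]$, and $v_p\in[i,j]$ for $p\in[i,j]$. It follows
that $x=x_Z$ fixes all points outside $[i,j]$, and that $x[i,j]$ is a
concatenation of decreasing sequences of lengths $\omega_i,\dots,\omega_j$. Now
Greene's theorem, \eqref{eq-nonzero} and \eqref{eq-dom} give
\begin{displaymath}
\nu\leq\sh'(x[i,j])=\sh'(x^{-1}[i,j])\leq\sh'(y[i,j]).\qedhere
\end{displaymath}
\end{proof}

\begin{lemma}\label{lem-cell}
Let $w$ be positive, $\lambda=\sh'(w)$ and $\lambda_t-\lambda_{t+1}\geq2$. Put
$\kappa=\lambda-\alpha_t$. If $Z:\cO_0\to\cO(\kappa)$ is an indecomposable
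projective functor such that $ZL_w$ is simple, then $\sh'(x_Z)=\kappa$.
\end{lemma}

\begin{proof}
Consider any indecomposable $Z':\cO_0\to\cO(\kappa)$ with $Z'L_w\neq0$ and put
$x=x_{Z'}$. By Greene's theorem and \eqref{eq-nonzero}, we have
$\kappa\leq\sh'(x)\leq\lambda$. Hence $\sh'(x)\in\{\kappa,\lambda\}$.

We claim that $\sh'(x)=\lambda$ for at most one such $Z'$. Indeed, in this case
$x^{-1}\sim_L w$, so $\tP_x=\tQ_w$. Further, $x$ is a concatenation of decreasing
sequences of lengths $\kappa_1,\kappa_2,\dots$. Hence the transpose of $\tQ_x$ is
the standardization of a semistandard tableau of shape $\lambda$ and weight
$\lambda-\alpha_t$. There is only one such tableau. This determines $x$, and thus
$Z'$.

It now suffices to find such a $Z'$ with $\sh'(x_{Z'})=\lambda$ for which
$Z'L_w$ is not simple. Let $H$ be the simple module which corresponds to the
highest weight element in the component of $L_w$. Let $X$ be the monomial of a
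path from $L_w$ to $H$. Then $F_tXL_w$ is a non-zero direct sum of copies of
$F_tH$, and $F_tH$ is indecomposable and not simple by (C2). By
Lemma~\ref{lem-full}, some indecomposable summand $Z'$ of $F_tX$ satisfies
$Z'L_w\cong F_tH$. For $y=x_{Z'}^{-1}$, we have $Z'L_y\neq0$ by
\eqref{eq-nonzero}, so $XL_y\neq0$. Lemma~\ref{lem-weight} gives
$\lambda\leq\sh'(y)$. Therefore $\sh'(x_{Z'})=\lambda$.
\end{proof}

\subsection{Edges of the weight polytope}\label{s3.3}

In this subsection $\lambda$ is a partition of $n$, we have $1\leq t<n$, and
$m=\lambda_t-\lambda_{t+1}$. For $0\leq k\leq m$, the weight $\lambda-k\alpha_t$
has multiplicity one in $B(\lambda)$, and hence so does each of its
rearrangements $\omega$. We write $b(\omega)$ for the element of weight $\omega$.
A rearrangement $\sigma(\lambda-k\alpha_t)$, where $\sigma\in S_n$, is
{\em admissible} if $\sigma(t)<\sigma(t+1)$. In other words, the coordinates
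number $t$ and $t+1$ have to stay in their original order.

\begin{lemma}\label{lem-rearr}
Let $\omega=\lambda-k\alpha_t$, with $0\leq k\leq m$, and let $\sigma\omega$ be
an admissible rearrangement. Then there are paths from $b(\omega)$ to
$b(\sigma\omega)$ and back.
\end{lemma}

\begin{proof}
A reduced expression of $\sigma$ leads from $\omega$ to $\sigma\omega$ by steps
$\tau\omega\mapsto s_i\tau\omega$, none of which interchanges the two
distinguished coordinates. In each step we thus have $\tau^{-1}\alpha_i=\pm\beta$,
for a positive root $\beta\neq\alpha_t$. Since $\omega+\beta\not\leq\lambda$, one
of $\tau\omega\pm\alpha_i$ is not a weight of $B(\lambda)$. So $b(\tau\omega)$ is
an end of its $i$-string, and the other end is $b(s_i\tau\omega)$. The operators
$\tilde e_i^{\max}$ and $\tilde f_i^{\max}$ connect the two ends in both
directions.
\end{proof}

\begin{lemma}\label{lem-edge}
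Let $T\in B(\lambda)$ be standard and $0\leq k\leq m$.
\begin{enumerate}[$($a$)$]
\item\label{lem-edge.1} There is a path from $T$ to $b(\lambda-k\alpha_t)$.
\item\label{lem-edge.2} Assume that $n\geq3$ and $0<k<m$. Let the entry $n$ of
$T$ lie in row $r$, and put $\mu=\lambda-\ep_r$. Then the path can be chosen with
an initial part which is supported on $[1,n-1]$ and ends in the weight
$\omega+\ep_n$, where
\begin{displaymath}
\omega=\begin{cases}
\mu-k\alpha_t,& r\notin\{t,t+1\};\\
\mu-(k-1)\alpha_t,& r=t;\\
\mu-(k+1)\alpha_t,& r=t+1.
\end{cases}
\end{displaymath}
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$, take a path to the highest weight element. For $k=m$, follow it by
$\tilde f_t^{\max}$. If $n=2$ and $0<k<m$, then $T=b(\lambda-k\alpha_t)$. So we
may assume that $n\geq3$ and $0<k<m$, and use induction on $n$.

Since $m\geq2$, we have $n\geq2t$ and $\lambda_1\geq2$. Therefore $t\leq n-2$,
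$r\leq n-1$ and $\lambda_n=0$. Operators with index at most $n-2$ ignore the
entry $n$. In the three cases of \eqref{lem-edge.2}, the difference
$\mu_t-\mu_{t+1}$ equals $m$, $m-1$ and $m+1$, respectively. So the inductive
assumption, applied to $T$ without its entry $n$, provides the required initial
part. By Lemma~\ref{lem-rearr}, we can then pass to any admissible rearrangement
of $\omega\in\mathbb Z^{n-1}$, leaving $n$ where it is. By the same lemma, it is
enough to arrive at some admissible rearrangement of $\lambda-k\alpha_t$.

{\em Case $r\notin\{t,t+1\}$.} Move the coordinate $\omega_r$ to position $n-1$,
keeping the order of the others. The sum of the first $r-1$ coordinates is
$\mu_1+\dots+\mu_{r-1}$, because $r-1\neq t$. Hence the first $r-1$ rows of the
resulting tableau are filled by the letters $1,\dots,r-1$. In particular, no
letter $n-1$ is read after the letter $n$, and so $\tilde e_{n-1}^{\max}$ changes
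$n$ to $n-1$. The new weight is an admissible rearrangement of
$\omega+\ep_r=\lambda-k\alpha_t$.

{\em Case $r=t$.} Move $\omega_{t+1}$ to position $n-1$ instead. Again, the first
$r-1$ rows are filled by $1,\dots,r-1$, and $\tilde e_{n-1}^{\max}$ changes $n$
to $n-1$. The new weight is an admissible rearrangement of
$\omega+\ep_{t+1}=\lambda-k\alpha_t$.

{\em Case $r=t+1$.} Move $\omega_t$ and $\omega_{t+1}$ to positions $n-2$ and
$n-1$. The first $t-1$ rows are now filled by $1,\dots,t-1$, and $t-1\leq n-3$.
The letter $n-1$ occurs in $\omega_{t+1}>\mu_{t+1}$ different columns, so it
occurs in row $t$. Hence the letter $n$, which is in row $t+1$, is matched with
the leftmost $n-1$ of row $t$. Apply $\tilde f_{n-1}^{\max}$. It changes all
other letters $n-1$ to $n$. No letter $n-2$ is read after the remaining $n-1$, so
$\tilde e_{n-2}^{\max}$ changes this letter to $n-2$. The last three coordinates
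of the weight have become $\omega_t+1$, $0$ and $\omega_{t+1}$. This is an
admissible rearrangement of $\omega+\ep_t=\lambda-k\alpha_t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-domino}}\label{s3.4}

The assumptions force $n\geq4$. Put
\begin{displaymath}
m=\lambda_t-\lambda_{t+1},\qquad\kappa=\lambda-\alpha_t,\qquad
\mu=\lambda-\ep_r.
\end{displaymath}
By (F), we have $\sh'(w[1,n-1])=\sh'(w[2,n])=\mu$. Let $M$ be the simple module
which corresponds to $b(\kappa)$ in the component of $L_w$. We construct two
paths from $L_w$ to $M$.

The first one is given by Lemma~\ref{lem-edge} with $k=1$. Its monomial has the
form $X=X''X'$, where $X'$ is supported on $[1,n-1]$. The first $n-1$ coordinates
of the target weight of $X'$ form $\mu-\alpha_t$ if $t=r-2$, and $\mu$ if $t=r$.

For the second one, consider the involution
\begin{displaymath}
(u_1,\dots,u_n)\mapsto(n+1-u_n,\dots,n+1-u_1)
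\end{displaymath}
on words. It interchanges $\tilde e_i$ with $\tilde f_{n-i}$, acts on weights as
$w_0$, and interchanges the words of $L_w$ and $L_{w_0ww_0}$. Apply
Lemma~\ref{lem-edge} to $w_0ww_0$ with $k=m-1$. Here the partitions $\lambda$ and
$\mu$ are the same as before. In both cases $t=r-2$ and $t=r$, the weight
$\omega$ of that lemma equals $s_t(\mu-\alpha_t)$. The path ends in the weight
$\lambda-(m-1)\alpha_t=s_t\kappa$.

The image of this path under our involution starts at $L_w$ and ends in the
weight $w_0s_t\kappa$. This is an admissible rearrangement of $\kappa$, so, by
Lemma~\ref{lem-rearr}, the path can be continued to $M$. The resulting monomial
has the form $Y=Y''Y'$, where $Y'$ is supported on $[2,n]$. The last $n-1$
coordinates of the target weight of $Y'$ form a rearrangement of $\mu-\alpha_t$.

Suppose now that $w$ is positive. Both $XL_w$ and $YL_w$ are non-zero direct sums
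of copies of $M$. By Lemma~\ref{lem-full}, the functors $X$ and $Y$ have a common
indecomposable summand $Z$ with $ZL_w\cong M$. Put $y=x_Z^{-1}$. By
\eqref{eq-nonzero} and Lemma~\ref{lem-cell}, we have
\begin{displaymath}
y\leq_L w,\qquad ZL_y\neq0,\qquad\sh'(y)=\kappa.
\end{displaymath}
Write $\sh'(y[1,n-1])=\kappa-\ep_p$ and $\sh'(y[2,n])=\kappa-\ep_q$. Since
$ZL_y\neq0$, both $X'L_y$ and $Y'L_y$ are non-zero. By Lemma~\ref{lem-weight},
both $\kappa-\ep_p$ and $\kappa-\ep_q$ are greater than or equal to
$\mu-\alpha_t=\kappa-\ep_r$. This means that
\begin{equation}\label{eq-pq}
p\geq r\qquad\text{and}\qquad q\geq r.
\end{equation}

On the other hand, \eqref{eq-dom} gives
$\sh'(y[2,n-1])\leq\lambda-\ep_{r-1}-\ep_r$. As $t\neq r-1$, the first $r-1$ parts
of $\kappa$ and of $\lambda$ have the same sum. Hence one of the two boxes of
$\kappa/\sh'(y[2,n-1])$ lies in one of the first $r-1$ rows.

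If $p\neq q$, then these two boxes lie in rows $p$ and $q$, contrary to
\eqref{eq-pq}. If $p=q$, then, by (F), they form a domino which meets row
$p\geq r$. This domino must be vertical and lie in rows $r-1$ and $r$, which
forces $\kappa_{r-1}=\kappa_r$. However, $\lambda_{r-1}=\lambda_r$ and
$t\in\{r-2,r\}$ imply $\kappa_{r-1}=\kappa_r+1$. This contradiction shows that
$w$ is negative.\qed

\section{Construction of Kostant cuspidal permutations}\label{s4}

\subsection{The construction}\label{s4.1}

Let $s\geq0$ and let $U$ be a standard tableau of size $n$ without rows of length
$s+1$. Put $N=n+2s+2$. The tableau $R_{s+1}\ominus U\ominus R_s$ has exactly one
row of length $s+1$. Appending $N$ to this row gives a standard tableau, which we
denote by $\Gamma_s(U)$. Its shape is $(s+2,s)\sqcup\sh(U)$.

\begin{theorem}\label{thm-constr}
Assume, in addition, that $U$ has a row of length $s+2$, or that $s>0$ and $U$
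has a row of length $s$. Then $\Gamma_s(U)$ is Kostant negative. It is Kostant
cuspidal if and only if $U$ is Kostant positive.
\end{theorem}

\begin{proof}
Put $T=\Gamma_s(U)$. We have
\begin{displaymath}
T[1,N-1]=R_{s+1}\ominus U\ominus R_s\qquad\text{and}\qquad
T[2,N-1]=R_s\ominus U\ominus R_s.
\end{displaymath}
As $U$ has no row of length $s+1$, the shape of $T$ is obtained from that of
$T[2,N-1]$ by extending one row from length $s$ to length $s+2$. So $T$ is
negative by Theorem~A.

By (F), the tableau $T[2,N]$ has the same shape as $T[1,N-1]$. Thus $T[2,N]$ and
$R_s\ominus U\ominus R_{s+1}$ have the same shape, and they become equal when
their largest entries are removed. Therefore
\begin{displaymath}
T[2,N]=R_s\ominus U\ominus R_{s+1}.
\end{displaymath}
If $U$ is positive, then $T[1,N-1]$ and $T[2,N]$ are positive by (K2), and $T$ is
cuspidal by (K1). The converse holds since $U$ is a proper pattern of $T$.
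\end{proof}

\subsection{Proof of Theorem~B}\label{s4.2}

The implications (b)$\Rightarrow$(c)$\Rightarrow$(a) follow from the definitions.
The longest row of $\tQ_w$ has length $s>0$. So, by Theorem~\ref{thm-constr}, to
prove (a)$\Rightarrow$(b) it is enough to check that
$\tQ_{\widehat w}=\Gamma_s(\tQ_w)$.

The recording tableau of $\widehat w[2,N-1]$ is $R_s\ominus\tQ_w\ominus R_s$.
Putting a new smallest letter in front of a permutation adds one box to the first
row of its shape. Applying this to all initial segments, we see that the
recording tableau of $\widehat w[1,N-1]$ is $R_{s+1}\ominus\tQ_w\ominus R_s$. The
last letter of $\widehat w$ is the largest one, and so it extends the first row,
as required.\qed

\subsection{Known families and small ranks}\label{s4.3}

Three of the four families in \cite[Theorem~B]{CM3} are special cases of
Theorem~\ref{thm-constr}:
\begin{itemize}
\item The involution $1(n-1)(n-2)\dots2n$ corresponds to $\Gamma_1(D_{n-4})$.
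\item The involution $s_1s_2s_1s_{n-2}s_{n-1}s_{n-2}$ corresponds to
$\Gamma_0(U)$, where $U$ has shape $(n-4,2)$ and second row $2,n-2$.
\item The involution $(1,i+1)(i,n)$ corresponds to $\Gamma_0(U)$, where $U$ has
shape $(n-4,2)$ and second row $i,i+1$.
\end{itemize}
In the last two cases, $U$ is positive by \cite{MMM}. The remaining family
consists of involutions $w\in S_{2k}$ with $\sh(w)=(k,k)$ and
$\sh(w[2,2k-1])=(k,k-2)$, so Theorem~A applies to it as well.

According to the lists in \cite[Section~4]{CM3}, there are fifteen cuspidal
involutions with $n\leq7$. All of them satisfy the first assumption of Theorem~A,
and thirteen also satisfy the second. The exceptions are $1462537$ and $1536247$,
whose shape $(4,2,1)$ has no repeated part.

\section{The size of a cuspidal extension}\label{s5}

\subsection{The upper bound}\label{s5.1}

\begin{proposition}\label{prop-inj}
Let $N\geq n+\lfloor\sqrt{8n+9}\rfloor+2$. Then there is an injection
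$U\mapsto T$ from the set of positive tableaux of size $n$ to the set of cuspidal
tableaux of size $N$ such that $U$ is a pattern of $T$.
\end{proposition}

\begin{proof}
Let $s\geq1$ be minimal such that $U$ has no row of length $s+1$. Then $U$ has
rows of all lengths $2,\dots,s$. Hence $s(s+1)/2\leq n+1$, that is,
$2s+1\leq\sqrt{8n+9}$. Therefore $d=N-n-2s-2$ is positive.

The tableau $U\ominus D_d$ is positive by (K2). It has a row of length $s$ and no
row of length $s+1$. By Theorem~\ref{thm-constr}, the tableau
$T=\Gamma_s(U\ominus D_d)$ is cuspidal. Its smallest entry outside the first row
is $s+2$. So $T$ determines $s$, and thus also $U=T[s+2,s+n+1]$.
\end{proof}

\subsection{Links}\label{s5.2}

Fix a standard tableau $T$ of size $N$ and abbreviate $\sh(T[i,j])$ to
$\sh[i,j]$. We call a pair $i<j$ a {\em link of level $s$} if
$\sh[i,j]/\sh[i+1,j-1]$ is a horizontal domino in columns $s+1$ and $s+2$. In
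this case
\begin{equation}\label{eq-gap}
\sh[i+1,j-1]\text{ has no part equal to }s+1.
\end{equation}
A link $(i,j)$ {\em crosses} $p$ if $i\leq p<j$. An interval $[i,j]$, with
$i\leq p+1$ and $j\geq p$, {\em splits} at $p$ if
$\sh[i,j]=\sh[i,p]\sqcup\sh[p+1,j]$. This is automatic if $i=p+1$ or $j=p$.

\begin{lemma}\label{lem-link}
Let $i\leq p<j$.
\begin{enumerate}[$($a$)$]
\item\label{lem-link.1} Assume that $[i+1,j-1]$, $[i,j-1]$ and $[i+1,j]$ split at
$p$. Then $[i,j]$ splits at $p$ if and only if $(i,j)$ is not a link. If $(i,j)$
is a link of level $s$, then both boxes $\sh[i,p]/\sh[i+1,p]$ and
$\sh[p+1,j]/\sh[p+1,j-1]$ lie in column $s+1$.
\item\label{lem-link.2} We have $T[i,j]=T[i,p]\ominus T[p+1,j]$ if and only if no
link with both ends in $[i,j]$ crosses $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the two boxes mentioned in \eqref{lem-link.1} lie in columns $a$ and $b$,
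respectively. Then $\sh[i,j-1]$ and $\sh[i+1,j]$ are obtained from
$\sh[i+1,j-1]$ by adding a box to column $a$ and to column $b$, respectively.
Adding both gives $\sh[i,p]\sqcup\sh[p+1,j]$.

If $a\neq b$, then, by (F), the latter shape equals $\sh[i,j]$, and the two added
boxes do not form a domino. If $a=b$, then, by (F), the skew shape
$\sh[i,j]/\sh[i+1,j-1]$ is a domino whose first box is in column $a$. If this
domino is vertical, then $[i,j]$ splits. If it is horizontal, then $[i,j]$ does
not split and $(i,j)$ is a link of level $a-1$. This proves \eqref{lem-link.1}.

The equality in \eqref{lem-link.2} holds if and only if all intervals $[i',j']$
with $i\leq i'\leq p<j'\leq j$ split at $p$. So \eqref{lem-link.2} follows from
\eqref{lem-link.1} by induction on $j'-i'$.
\end{proof}

\subsection{Proof of Theorem~C}\label{s5.3}

The upper bound follows from Proposition~\ref{prop-inj}. For the lower bound, let
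$k$ be maximal with $2k^2+2k\leq n$. Then $k>\sqrt{n/2}-\frac32$, and we may
assume that $k\geq1$. Let $V$ be the skew sum of rows of lengths
\begin{displaymath}
1,1,\ 2,2,\ \dots,\ k-1,k-1,\ k,k,\ k-1,k-1,\ \dots,\ 2,2,\ 1,1,
\end{displaymath}
in this order. Its size is $2k^2$. Choose $a,b\geq k$ such that
$U=D_a\ominus V\ominus D_b$ has size $n$. By (K2), the tableau $U$ is positive.

Suppose that $U$ is a pattern of a cuspidal tableau $T$ of size $N\leq n+k-1$.
Let $V$ occupy the positions $p+1,\dots,q$ in $T$. By (K2), a cuspidal tableau is
not a skew sum of two proper patterns. So, by
Lemma~\ref{lem-link}\eqref{lem-link.2}, some link crosses $p$. Among all links
which cross $p$ or $q$, choose $(i,j)$ with $j-i$ minimal, and let $s$ be its
level.

By Lemma~\ref{lem-link}\eqref{lem-link.2}, one of $i$ and $j$ lies outside $U$.
Conjugation by $w_0$ preserves cuspidality and links, reverses the order of
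positions, and interchanges $a$ and $b$. Hence we may assume that $i$ lies to the
left of $U$. Then $(i,j)$ crosses $p$. By minimality, the assumption of
Lemma~\ref{lem-link}\eqref{lem-link.1} is satisfied. In particular,
\begin{equation}\label{eq-split}
\sh[i+1,j-1]=\sh[i+1,p]\sqcup\sh[p+1,j-1].
\end{equation}

The shape $\sh[i+1,p]$ is obtained from a column of length $a\geq k$ by adding at
most $k-2$ boxes. So it has a part equal to $1$, and all its parts are at most
$k-1$. The first property, together with \eqref{eq-gap} and \eqref{eq-split},
gives $s\geq1$. The second one, together with
Lemma~\ref{lem-link}\eqref{lem-link.1}, gives $s\leq k-1$.

Assume that $j>q$. By minimality, $[p+1,j-1]$ splits at $q$. Hence, by
\eqref{eq-split}, all parts of $\sh(V)$ are parts of $\sh[i+1,j-1]$. One of them
is $s+1$, which contradicts \eqref{eq-gap}.

Assume that $j\leq q$. By Lemma~\ref{lem-link}\eqref{lem-link.1}, the position
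$j$ is the $(s+1)$-st one in some factor $R_l$ of $V$, with $l>s$. Any such
factor is preceded by two factors $R_s$. Therefore $\sh[i+1,j-1]$ has at least
three parts equal to $s$, and $\sh[i,j]$ has at least two. By Theorem~A, the
pattern $T[i,j]$ is negative. It is a proper pattern, since $j\leq q<N$. This
contradicts the cuspidality of $T$.

We conclude that $\mathbf e(n)\geq k$.\qed

\section{The number of Kostant cuspidal permutations}\label{s6}

\subsection{Proof of Theorem~D}\label{s6.1}

We identify involutions with standard tableaux and put
$\mathbf p_0=\mathbf P_0=1$.

Let $n\geq9$ and $n'=n-\lceil3\sqrt n\rceil$. Then $n'\geq0$ and
\begin{displaymath}
8n'+9\leq8n-24\sqrt n+9\leq(3\sqrt n-2)^2.
\end{displaymath}
So Proposition~\ref{prop-inj} gives $\mathbf c_n\geq\mathbf p_{n'}$. Different
compositions of $n$ give different skew sums of rows, and all these are positive
by (K2). Hence $\mathbf p_n\geq2^{n-1}$, for all $n$.

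A partition of $n-1$ with $d$ different part sizes satisfies $d(d+1)/2<n$. So it
has $d+1\leq2\sqrt n$ addable boxes. Removing the largest entry from a positive
or a cuspidal tableau leaves a positive tableau. Therefore both $\mathbf c_n$ and
$\mathbf p_n$ are at most $2\sqrt n\,\mathbf p_{n-1}$. By (K2), we also have
$\mathbf p_{n-1}\leq\mathbf p_n$. Altogether,
\begin{displaymath}
(2\sqrt n)^{-\lceil3\sqrt n\rceil}\,\mathbf p_n\leq\mathbf p_{n'}\leq\mathbf c_n
\leq2\sqrt n\,\mathbf p_{n-1}\leq2\sqrt n\,\mathbf p_n.
\end{displaymath}
This proves claim~(a).

By (K2), we have $\mathbf p_{a+b}\geq\mathbf p_a\mathbf p_b$. By Fekete's lemma,
$\mathbf p_n^{1/n}$ tends to $\gamma=\sup_n\mathbf p_n^{1/n}$. By claim~(a), so
does $\mathbf c_n^{1/n}$.

To estimate $\gamma$, call a non-empty tableau {\em indecomposable} if it is not
a skew sum of two non-empty tableaux. By
Lemma~\ref{lem-link}\eqref{lem-link.2}, each tableau is a skew sum of
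indecomposable ones in a unique way: one has to cut exactly at the positions
which are not crossed by a link. By (K1) and (K2), a tableau is positive if and
only if all its factors are. Thus
\begin{displaymath}
\sum_{n\geq0}\mathbf p_nz^n=\frac{1}{1-I(z)},
\end{displaymath}
where $I(z)$ is the generating series of the positive indecomposable tableaux. By
\cite{CM2}, see also \cite{KoM}, the numbers $\mathbf p_1,\dots,\mathbf p_7$ are
$1,2,4,9,21,51,125$. This gives
\begin{displaymath}
I(z)=z+z^2+z^3+2z^4+4z^5+9z^6+19z^7+\dots.
\end{displaymath}
All coefficients of $I(z)$ are non-negative, and the sum of the seven displayed
terms at $z=4/9$ exceeds $1.01$. Hence $\sum_n\mathbf p_nz^n$ diverges at some
positive $z<4/9$. This means that $\gamma>9/4$ and proves claim~(b).

Finally, the size of the left cell of a tableau of shape $\lambda$ is the number
$f^\lambda$ of standard tableaux of this shape. It does not decrease when boxes
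are added to $\lambda$. So Proposition~\ref{prop-inj} gives
$\mathbf C_n\geq\mathbf P_{n'}$. Both $\mathbf C_n$ and $\mathbf P_n$ are at most
$n\mathbf P_{n-1}$, and $\mathbf P_{n-1}\leq\mathbf P_n$. As above, it follows
that $\log\mathbf C_n=\log\mathbf P_n+O(\sqrt n\log n)$. Each partition of $n$ is
the shape of a skew sum of rows. Therefore
\begin{displaymath}
\mathbf P_n\geq\sum_{\lambda\vdash n}f^\lambda\geq
\Big(\sum_{\lambda\vdash n}(f^\lambda)^2\Big)^{1/2}=\sqrt{n!}.
\end{displaymath}
This proves claim~(c).\qed

\subsection{A question}\label{s6.2}

The two exceptions in Subsection~\ref{s4.3} show that the condition in Theorem~A
is not necessary for negativity. Nevertheless, the pair $(1,n)$ is a link in
every cuspidal tableau of size $n$ which appears in \cite{CM3} or in this paper.
We have not been able to decide whether this holds for all cuspidal tableaux.

\end{document}
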